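\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{HTthm}{Theorem (Harvey--Tweedy \cite{HT17})}
\newtheorem*{Kthm}{Theorem (Kawauchi \cite{Ka89b})}
\newtheorem*{LSthm}{Theorem (Lyndon--Sch\"utzenberger \cite{LS62})}
\newtheorem*{JMthm}{Theorem (Jaikin-Zapirain--Morales \cite{JM21})}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{cobcor}{Corollary~\ref{cor:cob}}
\newtheorem*{parathm}{Theorem~\ref{thm:parafree}}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\Z}{\mathbb{Z}}

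\begin{document}

\title{Weakly parafree $3$-manifold groups of every co-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is very large if it has a non-abelian free quotient, and its co-rank is the largest rank of a free quotient. The group of a homology handlebody of genus $g$ has the same nilpotent quotients as a free group of rank $g$. Harvey and Tweedy constructed such groups of co-rank $\lceil g/2\rceil$. They asked whether the co-rank can be smaller, and whether the group must be very large once $g\geq 3$. We show that for each $g\geq 2$ every co-rank from $1$ to $g$ occurs, and that it occurs for infinitely many hyperbolic exteriors of slice string links. Given $n$, the examples of co-rank $1$ can be chosen so that no subgroup of index at most $n$ is very large, while the finite quotients of order at most $n$ and the solvable quotients of derived length at most $n$ are those of a free group. The method applies to any homology cobordism class of $3$-manifolds without spherical boundary components, and to any concordance class of links. A second construction realizes every co-rank by homology handlebodies whose groups are residually nilpotent, and hence parafree.
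\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented $3$-manifold. In most cases $\pi_1(M)$ is large, meaning that some subgroup of finite index has a non-abelian free quotient. For hyperbolic manifolds this is due to D.~Cooper, D.~Long and A.~Reid \cite{CLR97} when the boundary is non-empty, and to I.~Agol \cite{Ag13} when it is empty. This paper concerns the free quotients of $\pi_1(M)$ itself and of its subgroups of bounded index.

\begin{definition}
The \textbf{co-rank} of a finitely generated group is the largest $r$ for which the free group $F(r)$ of rank $r$ is a quotient of it. Following \cite{HT17}, a group of co-rank at least $2$ is called \textbf{very large}.
\end{definition}

The co-rank of $\pi_1(M)$ equals the \textbf{cut number} $c(M)$, the largest number of disjoint, connected, two-sided, properly embedded surfaces whose union does not separate $M$ \cite[Theorem 2.1]{Ja72}. It is at most $\beta_1(M)$ and can be much smaller: S.~Harvey \cite{Ha02} found closed hyperbolic manifolds with cut number $1$ and any positive first Betti number. Related examples are due to C.~Leininger and A.~Reid \cite{LR02} and to A.~Sikora \cite{Si05}. Harvey's examples are detected by their nilpotent quotients.

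Nilpotent quotients give no information for a \textbf{homology handlebody} of genus $g$, that is, a $3$-manifold $Y$ with the integral homology of a wedge of $g$ circles. By Stallings' theorem \cite{St65}, $\pi_1(Y)$ is \textbf{weakly parafree} of rank $g$: its lower central series quotients are those of $F(g)$. The evident bounds are $1\leq c(Y)\leq g$. In genus $2$, W.~Jaco \cite{Ja71} found an example in $S^3$ with cut number $1$. S.~Suzuki \cite{Su84} used Alexander ideals to obstruct maximal cut number, and R.~Benedetti and R.~Frigerio \cite{BF13} gave infinitely many knotted genus $2$ handlebodies whose exteriors have cut number $1$. For general $g$, the best result we know of is the following.

\begin{HTthm}
In every genus $g\geq 1$ some homology handlebody has cut number $\lceil g/2\rceil$.
\end{HTthm}

For $g\geq 4$ these examples are boundary connected sums of pieces of genus $2$ and $3$. Harvey and Tweedy asked whether $c(Y)\geq\lceil g/2\rceil$ always holds. They also asked whether $\pi_1(Y)$ must be very large when $g\geq 3$, and whether this is so for every finitely presented group with $H_1\cong\Z^g$ and $H_2=0$. Our main theorem answers all three questions in the negative. (For the last one, recall that $H_2(Y)$ surjects onto $H_2(\pi_1(Y))$.)

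To state it, let $I_n(G)$ be the intersection of the subgroups of index at most $n$ in a finitely generated group $G$, and let
\[
D_n(G)=I_n(G)^{(n)}
\]
be the $n$th derived subgroup of $I_n(G)$. Every quotient of $G$ that has order at most $n$, or is solvable of derived length at most $n$, is a quotient of $G/D_n(G)$.

\begin{mainthm}
Let $g\geq 2$, $1\leq r\leq g$ and $n\geq 1$. There are infinitely many pairwise non-homeomorphic homology handlebodies $Y$ of genus $g$ with $c(Y)=r$ and the following properties.
\begin{enumerate}[(i)]
\item $Y$ is hyperbolic with totally geodesic boundary, and is the exterior of a slice string link. In particular, $Y$ is the exterior of a handlebody in $S^3$.
\item $\pi_1(Y)/D_n(\pi_1(Y))\cong F(g)/D_n(F(g))$.
\item Every connected cover of $Y$ of degree $d\leq n$ is a homology handlebody of genus $d(g-1)+1$ with cut number at most $d(r-1)+1$.
\end{enumerate}
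\end{mainthm}

\begin{remark}
When $r=1$, no subgroup of index at most $n$ in $\pi_1(Y)$ is very large. Some subgroup of finite index is very large by \cite{CLR97}, so the index one needs is finite but unbounded in each genus $g\geq 2$. For $n\geq 2$, property (ii) implies that $Y$ has the Alexander module of a handlebody, so the abelian covers used in \cite{Su84, BF13, HT17} do not detect these examples.
\end{remark}

We deduce this from Theorem~\ref{thm:general}, which allows one to prescribe the non-abelian free quotients of a $3$-manifold group within a homology cobordism class. One consequence strengthens R.~Myers' theorems \cite{My83} on hyperbolic representatives of such classes.

\begin{cobcor}
Let $n\geq 1$. Every $3$-manifold with no $2$-sphere in its boundary is homology cobordant rel boundary to a hyperbolic manifold whose group has no very large subgroup of index at most $n$. Every link in $S^3$ is concordant to a hyperbolic link whose group has the same property.
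\end{cobcor}

Another consequence is that every finitely generated group has the same non-abelian free quotients as the group of some homology handlebody (Corollary~\ref{cor:universal}).

The idea of the proof is to use a genus $2$ example as a relation, rather than as a summand. Suppose $T$ is a genus $2$ homology handlebody with $c(T)=1$, so that every homomorphism from $\pi_1(T)$ to a free group has abelian image. Remove from $M$ a neighborhood of a wedge of two loops $a$ and $b$, and glue in $T$ without changing the homology. As far as homomorphisms to free groups are concerned, the effect is exactly to impose the relation $[a,b]=1$. The operation is a form of infection by a string link, as in \cite{CFT09}. We certify our particular $T$ with the free summand obstruction of \cite{HT17}, and we obtain hyperbolicity from A.~Kawauchi's imitation theory \cite{Ka89a, Ka89b}.

A weakly parafree group is \textbf{parafree}, in the sense of G.~Baumslag \cite{Ba67}, if it is also residually nilpotent. An independent and explicit construction shows that this stronger condition does not restrict the co-rank either.

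\begin{parathm}
For all $1\leq r\leq g$ there is a homology handlebody $Z$ of genus $g$ such that $\pi_1(Z)$ is parafree and $c(Z)=r$.
\end{parathm}

These manifolds are glued together along annuli, and we do not know whether the two theorems can be combined.

\begin{question}
Is there, for each $g\geq 2$, a genus $g$ homology handlebody with cut number $1$ that is hyperbolic with totally geodesic boundary and has parafree fundamental group?
\end{question}

\section{Main Theorem}

We work in the smooth category. Apart from infinite covers, $3$-manifolds are compact, connected and oriented. A $3$-manifold is \emph{hyperbolic} if, once its boundary tori are deleted, it has a complete hyperbolic metric of finite volume with totally geodesic boundary. A \emph{homology cobordism rel boundary} from $M$ to $N$ is a compact oriented $4$-manifold with boundary $-M\cup(\partial M\times[0,1])\cup N$ for which the inclusions of $M$ and $N$ induce isomorphisms on integral homology. The word \emph{link} will mean either a non-empty link in $S^3$ or a string link with at least two strands in $D^2\times[0,1]$. A string link is \emph{slice} if it is concordant to the trivial one.

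We first derive the main results from Propositions~\ref{prop:replace} and~\ref{prop:hyp}, which are proved in Subsections~\ref{sec:replace} and~\ref{sec:hyp}. The parafree examples are in Subsection~\ref{sec:parafree}, which can be read on its own.

\begin{theorem}\label{thm:general}
Let $M$ be a $3$-manifold with no $2$-sphere in its boundary, let $\Gamma$ be a quotient of $\pi=\pi_1(M)$, and let $n\geq 1$. There are infinitely many pairwise non-homeomorphic hyperbolic manifolds $N$, each with an epimorphism $\psi$ from $G=\pi_1(N)$ to $\Gamma$, such that:
\begin{enumerate}[(a)]
\item $N$ is homology cobordant to $M$ rel boundary, and if $M$ is given as the exterior of a link, then $N$ is the exterior of a concordant link;
\item $G/D_n(G)\cong\pi/D_n(\pi)$;
\item if $G'\leq G$ has index at most $n$, then every epimorphism from $G'$ to a non-abelian free group factors through $\psi\colon G'\to\psi(G')$.
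\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:replace} gives one pair $(N_0,\psi_0)$, not necessarily hyperbolic, satisfying (a)--(c). Proposition~\ref{prop:hyp}, applied to $N_0$, gives infinitely many hyperbolic manifolds $N$ satisfying (a). Each has an epimorphism $q\colon G\to\pi_1(N_0)$ whose kernel is perfect and lies in $I_n(G)$. Put $\psi=\psi_0\circ q$.

Since $\ker q\subset I_n(G)$, the map $q$ takes $I_n(G)$ onto $I_n(\pi_1(N_0))$, and so takes $D_n(G)$ onto $D_n(\pi_1(N_0))$. Since $\ker q$ is perfect, it lies in $D_n(G)$. This gives (b). A subgroup $G'$ of index at most $n$ contains $\ker q$, and a homomorphism from $G'$ to a free group kills every perfect subgroup. It therefore factors through $q(G')$, which has index at most $n$ in $\pi_1(N_0)$. This gives (c).
\end{proof}

\begin{theorem}\label{thm:main}
Let $g\geq 2$, $1\leq r\leq g$ and $n\geq 1$. There are infinitely many pairwise non-homeomorphic homology handlebodies $Y$ of genus $g$ with $c(Y)=r$ and the following properties.
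\begin{enumerate}[(i)]
\item $Y$ is hyperbolic with totally geodesic boundary, and is the exterior of a slice string link. In particular, $Y$ is the exterior of a handlebody in $S^3$.
\item $\pi_1(Y)/D_n(\pi_1(Y))\cong F(g)/D_n(F(g))$.
\item Every connected cover of $Y$ of degree $d\leq n$ is a homology handlebody of genus $d(g-1)+1$ with cut number at most $d(r-1)+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} to the exterior of the trivial string link with $g$ strands, with $\Gamma=F(r)$. The resulting manifolds $Y$ are homology handlebodies of genus $g$ satisfying (i) and (ii).

Let $Y'$ be the cover corresponding to a subgroup $G'$ of index $d\leq n$ in $G=\pi_1(Y)$. Then $\psi(G')$ has some index $e\leq d$ in $F(r)$, so it is free of rank $e(r-1)+1\geq 1$. By (c), this rank is the co-rank of $G'$. Hence $c(Y')\leq d(r-1)+1$, and the case $d=1$ gives $c(Y)=r$.

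Finally, $D_n(G)\subset[G',G']$, so $H_1(Y')$ is the abelianization of $G'/D_n(G)$. The same holds for subgroups of index $d$ in $F(g)$, so (ii) gives $H_1(Y')\cong\Z^{d(g-1)+1}$. Since $Y'$ has the homotopy type of a $2$-complex and $\chi(Y')=d(1-g)$, its higher homology vanishes.
\end{proof}

Taking $\Gamma$ to be trivial in Theorem~\ref{thm:general} gives the first of our two corollaries.

\begin{corollary}\label{cor:cob}
Let $n\geq 1$. Every $3$-manifold with no $2$-sphere in its boundary is homology cobordant rel boundary to a hyperbolic manifold whose group has no very large subgroup of index at most $n$. Every link in $S^3$ is concordant to a hyperbolic link whose group has the same property. \qed
\end{corollary}

\begin{corollary}\label{cor:universal}
Let $\Gamma$ be a finitely generated group whose abelianization can be generated by $g\geq 2$ elements. There are a hyperbolic homology handlebody $Y$ of genus $g$ and an epimorphism $\pi_1(Y)\to\Gamma$ through which every epimorphism from $\pi_1(Y)$ to a non-abelian free group factors.
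\end{corollary}

\begin{proof}
Choose generators $x_1,\dots,x_g,y_1,\dots,y_k$ of $\Gamma$ with all $y_j\in[\Gamma,\Gamma]$, and write $y_j=w_j$, where $w_j$ is a word with exponent sum zero in each generator. Let $V$ be a handlebody with group free on the $x_i$. Attach to the top of $V\times[0,1]$ a $1$-handle for each $y_j$, and then a $2$-handle along each $y_jw_j^{-1}$. This gives a cobordism $W$ rel boundary from $V$ to a $3$-manifold $M$, and $\pi_1(W)$ surjects onto $\Gamma$. We have $H_*(W,V)=0$, so $H_*(W,M)=0$ by duality, and $M$ is a homology handlebody of genus $g$. Since $W$ is built on $M$ with $2$- and $3$-handles, $\pi_1(M)$ surjects onto $\pi_1(W)$. Now apply Theorem~\ref{thm:general}.
\end{proof}

\subsection{Preliminary lemmas}

The first lemma describes the effect of exchanging handlebodies for other manifolds.

\begin{lemma}\label{lem:exchange}
Let $V_1,\dots,V_s$ be disjoint genus $2$ handlebodies in the interior of $M$, and suppose that the image of $\pi_1(V_i)$ in $\pi=\pi_1(M)$ is conjugate to $\langle a_i,b_i\rangle$. Form $N$ by replacing each $V_i$ with a $3$-manifold $T_i$ such that $\partial T_i=\partial V_i$, and such that $H_1(\partial V_i)\to H_1(T_i)$ is onto and has the same kernel as $H_1(\partial V_i)\to H_1(V_i)$. Let $C\leq\pi_1(N)$ be the normal closure of the images of the commutator subgroups of the groups $\pi_1(T_i)$. Then
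\[
\pi_1(N)/C\;\cong\;\bar\pi:=\pi/\langle\!\langle[a_1,b_1],\dots,[a_s,b_s]\rangle\!\rangle,
\]
and the image of $\pi_1(T_i)$ in $\bar\pi$ is conjugate to the image of $\langle a_i,b_i\rangle$.
\end{lemma}

\begin{proof}
Let $M_0$ be the exterior of $\bigcup V_i$ in $M$. By van Kampen's theorem, $\pi_1(N)/C$ is obtained from $\pi_1(M_0)$ by taking pushouts along the maps $\pi_1(\partial V_i)\to H_1(T_i)$. These maps are onto, so the result is the quotient of $\pi_1(M_0)$ by the normal closure of the images of their kernels. In this quotient, $\pi_1(T_i)$ and $\pi_1(\partial V_i)$ have the same image. The same description applies to $\bar\pi$ with $H_1(V_i)$ in place of $H_1(T_i)$, and the kernels agree.
\end{proof}

\begin{remark}
If each $T_i$ has cut number $1$, then every homomorphism from $\pi_1(N)$ to a free group kills $C$. Take $M$ to be a handlebody of genus $g$, and let $(a_i,b_i)$ run over the $\binom g2$ pairs of free generators. Then $\bar\pi=\Z^g$, and we already obtain a homology handlebody of genus $g$ with cut number $1$. The rest of the work is needed for the other properties in Theorem~\ref{thm:main}.
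\end{remark}

The next observation is in the spirit of R.~Fox's congruence of knots \cite{Fo58}.

\begin{lemma}\label{lem:finite}
Let $M$ and $N$ be Dehn fillings of the same boundary tori of a $3$-manifold $X$, along slopes $\mu_i$ and $\mu_i+k_i\lambda_i$ respectively, where $\mu_i,\lambda_i$ is a basis for the first homology of the $i$th torus and $n!$ divides every $k_i$. A homomorphism from $\pi_1(X)$ to the symmetric group $S_n$ factors through $\pi_1(M)$ if and only if it factors through $\pi_1(N)$. In particular, $\pi_1(M)$ and $\pi_1(N)$ have the same finite number of subgroups of index at most $n$.
\end{lemma}

\begin{proof}
Such a homomorphism kills $\lambda_i^{k_i}$, so it kills $\mu_i$ exactly when it kills $\mu_i\lambda_i^{k_i}$. For the last statement, note that a subgroup of $\pi_1(X)$ contains a given normal subgroup exactly when that normal subgroup acts trivially on its cosets.
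\end{proof}

We also need a well-known finiteness property of free groups, due to V.~Guba \cite{Gu86}.

\begin{lemma}\label{lem:noether}
Every subset $\Sigma$ of a finitely generated group $\Pi$ has a finite subset $\Sigma_0$ such that each homomorphism from $\Pi$ to a free group that kills $\Sigma_0$ also kills $\Sigma$.
\end{lemma}

\begin{proof}
Finitely generated free groups embed in $SL_2(\mathbb{C})$. For $\sigma\in\Sigma$, the condition $\rho(\sigma)=1$ defines a Zariski closed subset of the affine algebraic set $\operatorname{Hom}(\Pi,SL_2(\mathbb{C}))$. By Hilbert's basis theorem, finitely many of these subsets have the same intersection as all of them.
\end{proof}

\subsection{A genus-2 homology handlebody with cut number equal to 1}\label{sec:block}

Let $P$ be the disk $D^2$ with the interiors of two disjoint subdisks $\Delta_x$ and $\Delta_y$ removed, and let $x,y$ be the corresponding free generators of $\pi_1(P)$. Put $V=P\times[-1,1]$. For a knot $K$ in the interior of $P\times[0,1]$, let $\bar K\subset P\times[-1,0]$ be its reflection in $P\times\{0\}$. Surgery coefficients on a null-homologous knot refer to the longitude that is null-homologous in the knot exterior.

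\begin{proposition}\label{prop:block}
There is a null-homologous knot $K\subset P\times[0,1]$, unknotted in $D^2\times[0,1]$, with the following property. For every $m\geq 3$, let $T$ be obtained from $V$ by $1/m$ surgery on $K$ and $-1/m$ surgery on $\bar K$. Then $T$ is homology cobordant to $V$ rel boundary, and every homomorphism from $\pi_1(T)$ to a free group has abelian image.
\end{proposition}

\begin{proof}
\emph{The knot.} Let $\Lambda=\Z[H_1(P)]=\Z[x^{\pm1},y^{\pm1}]$. Consider oriented knot diagrams in $P$ in the free homotopy class of $x[x,y]x^{-1}[x,y]^{-1}$. A crossing $z$, of sign $\epsilon_z$, divides such a diagram into two loops. Let $\gamma_z\in H_1(P)$ be the class of the loop that runs from the undercrossing to the overcrossing, and set
\[
h=\sum_z\epsilon_z(\gamma_z-1)\in\Lambda.
\]
We claim that there is such a diagram that is unknotted in $D^2$ and has $h(1,-1)\neq 0$.

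Start with a descending diagram in this homotopy class that misses a collar of $\partial\Delta_y$. It is unknotted in $D^2$. If $h(1,-1)=0$, draw in the collar the usual two-crossing diagram of the Whitehead curve: a long thin loop that runs once around the collar and has its two ends hooked in a clasp. Join the two diagrams by a band that creates no crossings. In $D^2$ the result is a connected sum of two unknots. The Whitehead curve is null-homotopic in $P$, so the homotopy class and the contributions of the old crossings are unchanged. The two new crossings have the same sign, and each has $\gamma_z=y^{\pm1}$. Thus $h(1,-1)$ becomes $\pm4$, which proves the claim. Let $K$ be the knot given by such a diagram.

\emph{The Alexander module.} Let $X$ be the exterior of $K$ in $P\times[0,1]$, with meridian $\mu$ and longitude $\lambda$, and let $T_+$ be its filling along $\mu+m\lambda$. Since $H_1(X)=H_1(P)\oplus\Z\mu$ and $\lambda$ is null-homologous in $X$, the inclusion $P\times\{0\}\to T_+$ is an isomorphism on $H_1$. As $\chi(T_+)=-1$, it is an isomorphism on all homology groups.

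Let $\tilde P$ be the universal abelian cover of $P$. The module $H_1(\tilde P)$ is free of rank one over $\Lambda$, generated by the class $\theta$ of $[x,y]$. The knot $K$ has a lift $\tilde K\subset\tilde P\times[0,1]$ in the class $(x-1)\theta$. The preimage $\tilde X$ of $X$ is the exterior of the translates of $\tilde K$. By excision, $H_2(\tilde P\times[0,1],\tilde X)\cong\Lambda$ and $H_1(\tilde P\times[0,1],\tilde X)=0$. Since $H_2(\tilde P)=0$, it follows that
\[
H_1(\tilde X)=\Lambda\theta\oplus\Lambda\mu
\]
is free of rank two. Here $\theta$ is represented in $\tilde P\times\{0\}$, and $\mu$ and $\lambda$ now denote the meridian and longitude of $\tilde K$.

Push the blackboard parallel of $\tilde K$ straight down to $\tilde P\times\{0\}$. It passes through the preimage of $K$ once for each crossing $z$, meeting the translate $\gamma_z\tilde K$ with sign $\epsilon_z$. Its class is therefore $(x-1)\theta+\sum_z\epsilon_z\gamma_z\mu$. Correcting by the writhe gives $\lambda=(x-1)\theta+h\mu$. So the universal abelian cover $\tilde T_+$ of $T_+$ has
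\[
H_1(\tilde T_+)=\langle\theta,\mu\mid u\theta+v\mu\rangle,\qquad u=m(x-1),\quad v=1+mh.
\]
The prime factors of $u$ in the unique factorization domain $\Lambda$ are $x-1$ and the prime factors of $m$. None of them divides $v$, because $v(1,1)=1$. Thus $u$ and $v$ are relatively prime. On the other hand, the ideal $(u,v)$ is proper, because $u(1,-1)=0$ and $|v(1,-1)|\geq m-1\geq 2$.

\emph{Free quotients.} We now argue as Harvey and Tweedy do for Thurston's tripus \cite{HT17}. An epimorphism $\pi_1(T_+)\to F(2)$ would be an isomorphism on $H_1$, and so would induce an epimorphism of $\Lambda$-modules
\[
f\colon H_1(\tilde T_+)\longrightarrow F(2)^{(1)}/F(2)^{(2)}\cong\Lambda .
\]
From $uf(\theta)+vf(\mu)=0$ we see that $v$ divides $f(\theta)$ and $u$ divides $f(\mu)$. The image of $f$ then lies in $(u,v)$, a contradiction. Hence every homomorphism from $\pi_1(T_+)$ to a free group has abelian image.

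The manifold $T$ is the union of $T_+$ and its mirror image $T_-$ along $P\times\{0\}$. Let $\rho$ be a homomorphism from $\pi_1(T)$ to a free group. On $\pi_1(T_\pm)$ it factors through $H_1(T_\pm)=H_1(P)$. So $\rho(\pi_1(T_+))$ and $\rho(\pi_1(T_-))$ are both equal to the abelian group $\rho(\pi_1(P\times\{0\}))$, which is therefore the whole image of $\rho$.

\emph{The cobordism.} Spin $T_+$ through half a turn about $P\times\{0\}$. That is, take $T_+\times[0,1]$ and collapse $\{p\}\times[0,1]$ to a point for each $p\in P\times\{0\}$. The boundary of the resulting $4$-manifold consists of $T$, a copy of $V$ swept out by $P\times\{1\}$, and the product of $\partial P$ with a half-disk. It is thus a cobordism rel boundary from $V$ to $T$, and it is homotopy equivalent to $T_+$. The surface $P\times\{1\}$ carries the homology of $V$, of $T$ and of the cobordism, so this is a homology cobordism.
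\end{proof}

\subsection{A manifold with prescribed free quotients}\label{sec:replace}

\begin{proposition}\label{prop:replace}
Let $M$, $\Gamma$ and $n$ be as in Theorem~\ref{thm:general}. There are a $3$-manifold $N$ and an epimorphism $\psi\colon\pi_1(N)\to\Gamma$ satisfying (a), (b) and (c) of that theorem.
\end{proposition}

\begin{proof}
Let $R$ be the kernel of $\pi\to\Gamma$ and let $\Pi=I_n(\pi)$. The subgroup $\Pi$ is normal of finite index, and so is finitely generated. Put
\[
S=(R\cap\Pi)^{(n)}\subset R\cap D_n(\pi).
\]
By Lemma~\ref{lem:noether} there are $a_1,b_1,\dots,a_s,b_s\in S$ such that
\begin{equation}\label{eq:choice}
\text{a homomorphism from $\Pi$ to a free group that kills every $[a_i,b_i]$ kills $[S,S]$.}
\end{equation}
Choose disjoint embedded wedges of two circles in the interior of $M$, the $i$th of which represents $(a_i,b_i)$ up to simultaneous conjugation. Identify their regular neighborhoods $V_i$ with $V$. Let $m=3\cdot n!$, and form $N$ by replacing each $V_i$ with a copy $T_i$ of the manifold $T$ of Proposition~\ref{prop:block}. Thus $N$ is obtained from $M$ by $\pm1/m$ surgeries on knots $K_i,\bar K_i\subset V_i$.

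Since $T$ is homology cobordant to $V$ rel boundary, Lemma~\ref{lem:exchange} applies. Put $G=\pi_1(N)$ and identify $G/C$ with $\bar\pi$ as in that lemma. Each $[a_i,b_i]$ lies in $R$, so we may define $\psi$ as the composition $G\to\bar\pi\to\Gamma$.

\emph{Proof of (a).} In $M\times[0,1]$, replace each $V_i\times[0,1]$ with the cobordism of Proposition~\ref{prop:block}. By the Mayer--Vietoris sequence, the result is a homology cobordism rel boundary from $M$ to $N$.

Suppose that $M$ is the exterior of a link $L$ in $A$, where $A$ is $S^3$ or a ball. In this case we choose the $V_i$ with more care. Finitely many crossing changes turn the union of the wedges into a split union of planar wedges in $A$. Each crossing change takes place along an arc, which may be taken disjoint from $L$, so the homotopy classes in $M$ are not affected. The two loops of each wedge now bound disks transverse to $L$, and these disks are disjoint except at the wedge points. Thickening them gives disjoint balls $B_i\cong D^2\times[-1,1]$ such that $V_i=P\times[-1,1]$ and $L\cap B_i$ consists of vertical arcs inside $(\Delta_x\cup\Delta_y)\times[-1,1]$.

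The knot $K$ is unknotted in $D^2\times[0,1]$, and its longitude is the Seifert longitude there. So $1/m$ surgery on $K$ returns the same ball rel boundary, and it turns the vertical arcs into some string link $\beta$. The surgery on $\bar K$ produces the reflection $\bar\beta$. Hence $N$ is the exterior of the link obtained from $L$ by replacing each trivial string link $L\cap B_i$ with one of the form $\bar\beta\beta$. Spinning $\beta$ through half a turn gives a concordance from $\bar\beta\beta$ to the trivial string link, so the new link is concordant to $L$.

\emph{Proof of (b).} Let $J\leq G$ be the normal closure of the images of the groups $\pi_1(T_i)$, so that $C\subset[J,J]$. We first show that
\begin{equation}\label{eq:J}
J\subset I_n(G).
\end{equation}
Let $\rho\colon G\to S_n$ be a homomorphism, and let $X\subset M$ be the exterior of all the surgery curves. By Lemma~\ref{lem:finite}, the pullback of $\rho$ to $\pi_1(X)$ factors through a homomorphism $\pi\to S_n$. The latter kills $\Pi$, since its kernel is an intersection of point stabilizers. The image of $\pi_1(V_i\cap X)$ in $\pi$ lies in a conjugate of $\langle a_i,b_i\rangle$, and hence in $\Pi$. As $\pi_1(V_i\cap X)$ surjects onto $\pi_1(T_i)$, it follows that $\rho$ kills $J$. Applying this to coset actions proves \eqref{eq:J}.

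Thus $C\subset I_n(G)$. The kernel of $\pi\to\bar\pi$ lies in $D_n(\pi)\subset I_n(\pi)$. It follows that both $I_n(G)$ and $I_n(\pi)$ map onto $I_n(\bar\pi)$, and so both $D_n(G)$ and $D_n(\pi)$ map onto $D_n(\bar\pi)$. By Lemma~\ref{lem:exchange} and the choice of $S$, the image of $J$ in $\bar\pi$ lies in $D_n(\bar\pi)$. Therefore
\[
J\subset D_n(G)\,C\subset D_n(G)\,[J,J].
\]
So the image of $J$ in the solvable group $I_n(G)/D_n(G)$ is perfect, and hence trivial. In particular $C\subset D_n(G)$, and
\[
G/D_n(G)\cong\bar\pi/D_n(\bar\pi)\cong\pi/D_n(\pi).
\]

\emph{Proof of (c).} Let $G'\leq G$ have index at most $n$, and let $\rho\colon G'\to F$ be an epimorphism to a non-abelian free group. By \eqref{eq:J}, every conjugate in $G$ of the image of $\pi_1(T_i)$ lies in $G'$. By Proposition~\ref{prop:block}, $\rho$ kills the commutator subgroup of each such conjugate. These commutator subgroups generate $C$, so $\rho$ descends to $G'/C\leq\bar\pi$.

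Let $\pi'$ be the preimage of $G'/C$ in $\pi$, and let $\rho'\colon\pi'\to F$ be the induced epimorphism. It remains to show that $\rho'$ kills $R\cap\pi'$. The subgroup $\pi'$ has index at most $n$, so it contains $\Pi$, and $\rho'$ kills every $[a_i,b_i]$. By \eqref{eq:choice}, $\rho'$ kills $(R\cap\Pi)^{(n+1)}$. Thus $\rho'(R\cap\Pi)$ is a solvable normal subgroup of the non-abelian free group $F$, and so is trivial. Finally, $R\cap\Pi$ has finite index in $R\cap\pi'$ and $F$ is torsion-free, so $\rho'(R\cap\pi')$ is trivial too.
\end{proof}

\subsection{The examples can be made hyperbolic}\label{sec:hyp}

We use the existence of almost identical imitations with hyperbolic exterior \cite[Theorem 1.1]{Ka89b}. We state the part that we need, with the definition of such an imitation written out. The symbol $\nu$ denotes a tubular neighborhood.

\begin{Kthm}
Let $A$ be a $3$-manifold, and let $\mathcal L\subset A$ be a non-empty compact proper $1$-submanifold that meets each $2$-sphere in $\partial A$ in at least three points. Let $E$ be the exterior of $\mathcal L$, and let $\alpha_0(p,t)=(p,-t)$. There is a smooth involution $\alpha$ of $A\times[-1,1]$ such that:
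\begin{enumerate}[(1)]
\item $\alpha=\alpha_0$ on $\partial(A\times[-1,1])\cup(\nu\mathcal L\times[-1,1])$;
\item for each component $\ell$ of $\mathcal L$, the involution $\alpha$ is conjugate to $\alpha_0$ by a diffeomorphism that is the identity on $\partial(A\times[-1,1])\cup(\nu(\mathcal L\smallsetminus\ell)\times[-1,1])$;
\item the fixed set $E^*$ of $\alpha$ in $E\times[-1,1]$ is a hyperbolic $3$-manifold.
\end{enumerate}
\end{Kthm}

That imitations induce epimorphisms with perfect kernel is also due to Kawauchi \cite{Ka89a}. We include the short argument in the next proof, and use Lemma~\ref{lem:finite} to prevent new subgroups of small index from appearing.

\begin{proposition}\label{prop:hyp}
Let $N$ be a $3$-manifold with no $2$-sphere in its boundary, and let $n\geq1$. There are infinitely many pairwise non-homeomorphic hyperbolic manifolds $N^*$, homology cobordant to $N$ rel boundary, each with an epimorphism $\pi_1(N^*)\to\pi_1(N)$ whose kernel is perfect and lies in $I_n(\pi_1(N^*))$. If $N$ is given as the exterior of a link, then the $N^*$ may be taken to be exteriors of concordant links.
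\end{proposition}

\begin{proof}
In the link case, let $N$ be the exterior of $L\subset A$. Otherwise put $A=N$ and $L=\emptyset$. Let $O$ be an unknot in a small ball in $N$, and apply Kawauchi's theorem to $\mathcal L=L\cup O$.

By (1) and (2), $E^*$ divides $E\times[-1,1]$ into two parts $W$ and $\alpha(W)$, where $W\supset E\times\{1\}$. The inclusion $W\to E\times[-1,1]$ has a left inverse, given by folding with $\alpha$. It has a right homotopy inverse, given by projecting to $E\times\{1\}$. It is therefore a homotopy equivalence, and so are $E\times\{1\}\to W$ and $\alpha(W)\to E\times[-1,1]$. By excision,
\[
H_*(W,E^*)\cong H_*(E\times[-1,1],\alpha(W))=0
\]
with any local coefficients.

Let $N_k$ be the $1/k$ filling of $E^*$ along $\partial\nu O$. Perform the same filling at each level of $\partial\nu O\times[0,1]\subset\partial W$. This gives a cobordism $W_k$ rel boundary from $N_k$ to the result of $1/k$ surgery on $O\subset N$, which is $N$ again. By the previous paragraph, $N\to W_k$ is a homotopy equivalence and $H_*(W_k,N_k)=0$ with any local coefficients. In particular, $W_k$ is a homology cobordism. Moreover, the preimage of $N_k$ in the universal cover of $W_k$ is connected and has trivial first homology. So
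\[
q\colon\pi_1(N_k)\to\pi_1(W_k)\cong\pi_1(N)
\]
is onto and has perfect kernel.

By (2) with $\ell=O$, the meridional filling of $E^*$ along $\partial\nu O$ is $N$. Suppose that $n!$ divides $k$. By Lemma~\ref{lem:finite}, the groups $\pi_1(N_k)$ and $\pi_1(N)$ have the same finite number of subgroups of index at most $n$. Every such subgroup of $\pi_1(N_k)$ is therefore a preimage under $q$, and so $\ker q\subset I_n(\pi_1(N_k))$.

In the link case, apply (2) with $\ell$ a component of $L$. This identifies $W\cup(\nu\mathcal L\times[0,1])$ with $A\times[0,1]$, by a map that is the identity on $A\times\{1\}$ and on $(\partial A\cup\nu O)\times[0,1]$. Since $1/k$ surgery on $O$ returns $A$, we obtain $W_k\cup(\nu L\times[0,1])\cong A\times[0,1]$. In this product, $L\times[0,1]$ is a concordance from $L$ to a link with exterior $N_k$.

Finally, apply Thurston's hyperbolic Dehn surgery theorem \cite[Chapters 5 and 6]{Th79} to $E^*$, first doubling along the boundary components of genus at least $2$ if there are any. For all large $k$ the manifold $N_k$ is hyperbolic, and its volume is less than that of $E^*$ and tends to it as $k\to\infty$. The large multiples $k$ of $n!$ therefore give infinitely many distinct manifolds.
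\end{proof}

\subsection{Parafree examples of every co-rank}\label{sec:parafree}

The starting point is the classical group $\langle a,b,c\mid a^2b^3=c^5\rangle$, which is parafree of rank $2$ and has co-rank $1$. Both facts follow from the next two theorems. The second is one direction of \cite[Theorem 1.1]{JM21}, where the case of free factors is credited to Baumslag and Azarov.

\begin{LSthm}
If elements $a,b,c$ of a free group satisfy $a^ib^j=c^k$ with $i,j,k\geq2$, then they lie in a common cyclic subgroup.
\end{LSthm}

\begin{JMthm}
Let $U_1$ and $U_2$ be finitely generated parafree groups, and let $1\neq u_i\in U_i$. Suppose that $u_1u_2^{-1}$ is not a proper power in the abelianization of $U_1*U_2$, and that $u_1$ is not a proper power in $U_1$. Then $U_1*_{u_1=u_2}U_2$ is parafree.
\end{JMthm}

\begin{theorem}\label{thm:parafree}
For all $1\leq r\leq g$ there is a homology handlebody $Z$ of genus $g$ such that $\pi_1(Z)$ is parafree and $c(Z)=r$.
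\end{theorem}

\begin{proof}
We first treat the case $r=1$.

\emph{The construction.} Let $\Sigma$ be a disk with $g$ holes, based on its outer boundary, and let $x_1,\dots,x_g$ be the standard generators of $\pi_1(\Sigma)$. Let $w_1,\dots,w_s$ be the list consisting of $x_1,\dots,x_g$ followed by the products $x_ix_j$ with $i<j$. For each $k$, choose a subsurface $Q_k\subset\Sigma$ cut off by a simple closed curve representing $w_k$, and join it to the base point by an arc outside $Q_k$. We do this so that $Q_k$ is an annulus with group $\langle x_i\rangle$ if $w_k=x_i$, and a pair of pants with group $\langle x_i,x_j\rangle$ if $w_k=x_ix_j$. Let $A_k\subset Q_k$ be a thin collar of the outer boundary circle of $Q_k$. Fix distinct primes $p_1,\dots,p_s$.

We define manifolds $Z_0\subset\dots\subset Z_s$ and embeddings $f_k\colon\Sigma\to\partial Z_k$. Let $Z_0=\Sigma\times[0,1]$, and let $f_0$ identify $\Sigma$ with $\Sigma\times\{1\}$. Obtain $Z_k$ by gluing a solid torus $\Theta_k$ to $Z_{k-1}$, identifying $f_{k-1}(A_k)$ with an annulus in $\partial\Theta_k$ that winds $p_k$ times around $\Theta_k$. Let $f_k$ agree with $f_{k-1}$ outside the interior of $A_k$, and let it take $A_k$ to the complementary annulus in $\partial\Theta_k$. Writing $G_k=\pi_1(Z_k)$, we have
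\begin{equation}\label{eq:root}
G_k=\langle G_{k-1},t_k\mid (f_{k-1})_*(w_k)=t_k^{p_k}\rangle .
\end{equation}

\emph{Homology and parafreeness.} Let $v_k\in H_1(\Sigma)=\Z^g$ be the class of $w_k$. The $v_k$ are distinct non-zero vectors with entries $0$ and $1$. All the maps $f_k$ agree on $\partial\Sigma$, which carries $H_1(\Sigma)$, so $f_k$ and $f_0$ induce the same map $H_1(\Sigma)\to H_1(Z_k)$. We show by induction that $G_k$ is parafree, that $H_2(Z_k)=0$, and that
\[
H_1(Z_k)=\Z^g+\sum_{l\leq k}\Z\,\frac{v_l}{p_l}\subset\mathbb{Q}^g .
\]
This is clear for $k=0$. Assume it for $k-1$. We claim that $v_k$ is primitive in $H_1(Z_{k-1})$. Otherwise $v_k/p\in H_1(Z_{k-1})$ for some prime $p$, and this element has order $p$ in $H_1(Z_{k-1})/\Z^g\cong\bigoplus_{l<k}\Z/p_l$. Then $p=p_l$ for some $l<k$, and $v_k$ is a non-zero multiple of $v_l$ modulo $p_l$. This is impossible, since the two vectors have different supports.

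It follows that $(v_k,-p_k)$ is primitive in $H_1(Z_{k-1})\oplus H_1(\Theta_k)$. By the Mayer--Vietoris sequence, $H_2(Z_k)=0$ and $H_1(Z_k)$ is free abelian of rank $g$, obtained from $H_1(Z_{k-1})$ by adjoining $v_k/p_k$. It also follows that $(f_{k-1})_*(w_k)$ has infinite order and is not a proper power in $G_{k-1}$. So the theorem of Jaikin-Zapirain and Morales applies to \eqref{eq:root}, and $G_k$ is parafree. This completes the induction. Thus $Z=Z_s$ is a homology handlebody of genus $g$ with parafree group.

\emph{Free quotients.} Let $\rho$ be a homomorphism from $G_s$ to a free group $F$, and put $\rho_k=\rho\circ(f_k)_*\colon\pi_1(\Sigma)\to F$. Let $U_k=f_{k-1}(Q_k)\cup\Theta_k$, whose fundamental group is generated by $\pi_1(Q_k)$ and $t_k$. We show by induction on $k\geq1$ that
\begin{equation}\label{eq:abelian}
\rho(\pi_1(U_k))\text{ is abelian}\qquad\text{and}\qquad\rho_k=\rho_0 .
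\end{equation}
If $k\leq g$, then $\pi_1(U_k)$ is generated by $t_k$, so the first assertion holds. If $w_k=x_ix_j$, then the inductive hypothesis and \eqref{eq:root} give $\rho_{k-1}(x_i)=\rho_0(x_i)=\rho(t_i)^{p_i}$, and likewise for $j$. Therefore
\[
\rho(t_i)^{p_i}\rho(t_j)^{p_j}=\rho_{k-1}(x_ix_j)=\rho(t_k)^{p_k},
\]
and the first assertion follows from the theorem of Lyndon and Sch\"utzenberger.

For the second assertion, note that $f_{k-1}$ and $f_k$ both map $Q_k$ into $U_k$. They agree on $\partial Q_k$, so they induce the same map $H_1(Q_k)\to H_1(U_k)$. By the first assertion, $\rho_k=\rho_{k-1}$ on $\pi_1(Q_k)$. Outside $Q_k$ the maps $f_{k-1}$ and $f_k$ coincide. By van Kampen's theorem $\rho_k=\rho_{k-1}$, which proves \eqref{eq:abelian}.

By \eqref{eq:abelian}, the elements $\rho_0(x_i)$ commute in pairs, so they generate a cyclic subgroup of $F$. This subgroup contains each $\rho(t_k)^{p_k}=\rho_0(w_k)$. If it is trivial, then so is each $\rho(t_k)$. If not, then each $\rho(t_k)$ lies in the unique maximal cyclic subgroup of $F$ containing it. In both cases $\rho$ has cyclic image. Since $\beta_1(Z)\geq1$, we conclude that $c(Z)=1$.

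\emph{General $r$.} Carry out the construction in genus $g-r+1$, and take the boundary connected sum with $r-1$ solid tori. The result is a homology handlebody of genus $g$ with group $G_s*F(r-1)$. The induction above, applied to the groups $G_k*F(r-1)$, shows that this group is parafree. It surjects onto $\Z*F(r-1)=F(r)$. Any free quotient of it is generated by $r$ elements, because the image of $G_s$ is cyclic. Its co-rank is therefore $r$.
\end{proof}

\end{document}
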